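\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On Complete Bach-Flat Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cao--Chen theorem on Bach-flat shrinking solitons to all complete gradient Ricci solitons of dimension $n\ge4$, with no assumption on the curvature or the potential function. A complete Bach-flat gradient Ricci soliton is Einstein or, near each regular point of the potential, a warped product over an interval with Einstein fiber. In dimension four it is Einstein or locally conformally flat. In the steady case it is Ricci flat or the Bryant soliton.
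\end{abstract}
\maketitle

\section{The results}

A \emph{gradient Ricci soliton} is a connected Riemannian manifold $(M^n,g)$ together with a function $f$ such that
\begin{equation}
R_{ij}+\nabla_i\nabla_jf=\rho g_{ij},\qquad \rho\in\mathbb R .
\end{equation}
It is \emph{shrinking}, \emph{steady} or \emph{expanding} according as $\rho>0$, $\rho=0$ or $\rho<0$. For $n\ge4$ it is \emph{Bach-flat} if the tensor
$$B_{ij}=\frac1{n-3}\nabla_k\nabla_lW_{ikjl}+\frac1{n-2}R_{kl}W_{ikjl}$$
vanishes, where $W$ is the Weyl tensor.

Cao and Chen \cite{CC} proved that a complete Bach-flat shrinking soliton is Einstein, or a finite quotient of the Gaussian soliton or of the product of an Einstein manifold with a line. Their key step is the vanishing of the tensor
\begin{equation}
D_{ijk}=C_{ijk}+W_{ijkl}\nabla_lf,
\end{equation}
where $C_{ijk}$ is the Cotton tensor. They obtain it by integrating over the sublevel sets of $f$, which are compact in the shrinking case.

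On steady and expanding solitons $f$ need not be proper. Cao, Catino, Chen, Mantegazza and Mazzieri \cite{C5} treated these cases under hypotheses that make it proper. For steady solitons they assume that $Rc>0$ and that $R$ attains its maximum. For expanding solitons they assume $Rc\ge0$, or more generally $Rc\ge(\rho+\eps)g$. To our knowledge these are the best results available. Similar hypotheses appear in the work of Catino, Mastrolia and Monticelli \cite{CMM} on the fourth divergence of $W$. On the other hand, no curvature assumption is needed once $D=0$ is known (Cao--Yu \cite{CY}); see also \cite{Kim,Li} for solitons with harmonic Weyl tensor.

In this paper we remove these hypotheses.

\begin{theorem}\label{t1}
Let $(M^4,g,f)$ be a complete Bach-flat gradient Ricci soliton, shrinking, steady or expanding. Then it is either

(i) Einstein, or

(ii) locally conformally flat.
\end{theorem}

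In higher dimensions the result reads as follows.

\begin{theorem}\label{t2}
Let $(M^n,g,f)$, $n\ge5$, be a complete Bach-flat gradient Ricci soliton, shrinking, steady or expanding. Then either

(i) it is Einstein, or

(ii) its Weyl tensor is harmonic, and near each regular point of $f$ we have $g=dr^2+\varphi^2(r)\bar g$ and $f=f(r)$, with $\bar g$ Einstein.
\end{theorem}

\begin{corollary}\label{c1}
A complete Bach-flat gradient steady Ricci soliton of dimension $n\ge4$ is Ricci flat or, up to scaling, the Bryant soliton.
\end{corollary}

All three statements come from the following one, which is new for $\rho\le0$.

\begin{theorem}\label{t3}
A complete gradient Ricci soliton of dimension $n\ge4$ is Bach-flat if and only if $D_{ijk}=0$.
\end{theorem}

The idea is to use every component of the Bach equation, rather than only $B(\nabla f,\nabla f)=0$. That component says that $R$ is superharmonic on the level surfaces of $f$, which is enough when they are compact. The other components give ordinary differential equations along $\nabla f$. Their compatibility condition is a first order identity $\delta\Phi=(\Lambda+Q)w$ on the level surfaces (Proposition \ref{p2}), where $\Phi$ is quadratic in $D$ and $w$ is a multiple of the tangential gradient of $R$. We integrate this identity along the lines of steepest descent of $R$. For $n\ge5$ we combine it with $\div B=0$. For $n=4$, where $\div B$ vanishes identically, we use it to prove a curvature estimate, and finish with arguments of Myers type.

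\begin{remark}
Completeness is used throughout. We do not know whether Theorem \ref{t3} holds for incomplete solitons. In dimension three the analogous statement is local, and is proved in \cite{C5}.
\end{remark}

\section{Preliminaries}

We use the curvature conventions of \cite{CC} and write $\Delta_f=\Delta-\nabla f\cdot\nabla$. Gradient Ricci solitons are real analytic \cite{Iv}. The following identities are standard.

\begin{lemma}[cf.\ Hamilton \cite{Ha}]\label{l21}
On a gradient Ricci soliton, $R+|\nabla f|^2-2\rho f$ is constant, and
\begin{gather*}
\nabla R=2Rc(\nabla f),\quad \nabla_iR_{jk}-\nabla_jR_{ik}=-R_{ijkl}\nabla_lf,\quad \nabla_iR_{ijkl}=R_{ijkl}\nabla_if,\\
\Delta_fR=2\rho R-2|Rc|^2,\qquad \Delta_fR_{ik}=2\rho R_{ik}-2R_{ijkl}R_{jl}.
\end{gather*}
\end{lemma}

We also recall from \cite[(2.3) and Lemma 5.1]{CC} that
\begin{equation}\label{bach}
(n-2)B_{jk}=\nabla_iC_{ijk}+R_{il}W_{jikl},\qquad \nabla_jB_{ij}=\frac{n-4}{(n-2)^2}C_{ijk}R_{jk}.
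\end{equation}

In the rest of this section the soliton is complete and $\rho\le0$.

\begin{lemma}\label{l22}
(i) $R\ge n\rho$, and the vector field $\nabla f$ is complete.

(ii) $\Vol B(x_0,r)\le Ce^{Cr^2}$.

(iii) Let $F$ be smooth and bounded below on an open set, and suppose that $\{F\le c\}$ is closed in $M$ for some $c>\inf F$. Then there is a minimizing sequence along which $|\nabla F|\to0$ and $\liminf\Delta_fF\ge0$.
\end{lemma}

\begin{proof}
The bound on $R$ is due to B.-L. Chen \cite{Ch} for $\rho=0$; for $\rho<0$ see \cite{PRS}. With Lemma \ref{l21} it shows that $|\nabla f|$ grows at most linearly. By Wei--Wylie \cite{WW}, $\int_{B(x_0,r)}e^{-f}\le Ce^{Cr^2}$, and $\Delta_fr\le Cr$ for $r\ge1$ in the barrier sense. The first bound gives (ii). The second gives (iii), on minimizing $F+\eta\log(1+r^2)$ and letting $\eta\to0$.
\end{proof}

The next lemma is a flow version of the weak maximum principle under volume growth; compare \cite{PRiS,ACN}.

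\begin{lemma}\label{l23}
Let $Y$ be a smooth vector field on an open subset of $M$. Let $E$ be a measurable set of points whose trajectories exist for all $\tau\ge0$. Assume that along each of them $\div Y$ is bounded below and $\int_0^\infty|Y|^2d\tau<\infty$. Then on the trajectory of almost every $x\in E$ there are times $\tau_j\to\infty$ along which $|Y|\to0$ and $\limsup\div Y\le0$.
\end{lemma}

\begin{proof}
If this fails at $x$, there is $\eta>0$ such that at all large times $|Y|\ge\eta$ or $\div Y\ge\eta$. The first alternative holds on a set of times of finite measure, so $\int_0^T\div Y\ge\eta T-C$. By the Cauchy--Schwarz inequality, the length of the trajectory up to time $T$ is $o(\sqrt T)$.

If such points had positive measure, Egorov's theorem would make both estimates uniform on a bounded set of positive measure. The image of this set at time $T$ would have volume at least $ce^{\eta T}$ and lie in a ball of radius $o(\sqrt T)$. This contradicts Lemma \ref{l22}(ii).
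\end{proof}

For expanding solitons we shall work near the following points.

\begin{lemma}\label{l24}
Let $\rho=-1$ and let $f$ be nonconstant. Given $\eps\in(0,1)$ and $u_0>0$, there is a function $\Psi=R+\chi(f)$, defined on an open set, with the following properties. We have $\inf\Psi\le\frac12$. The set $\{\Psi\le1\}$ is closed in $M$, and on it $R\le 1$, $|\nabla f|^2\ge u_0$, and $f$ stays in a compact subset of the domain of $\chi$. Along some minimizing sequence,
$$|Rc(\nabla f,\nabla f)|\le C\eps,\qquad |Rc|^2\le-R+C\eps,\qquad C=C(n).$$
\end{lemma}

\begin{proof}
Normalize $f$ so that $\phi:=-2f=R+|\nabla f|^2$. Then $\phi\ge-n$ and $\Delta_f\phi=2(n+\phi)$. If $\phi$ were bounded above, Lemma \ref{l22}(iii) would give $\phi\equiv-n$. Hence $\sup\phi=\infty$.

For $a>0$ put $F_a=R+ae^f$. Then $\Delta_fF_a\le-2R$, and $\inf F_a=o(a)$ as $a\to\infty$. Lemma \ref{l22}(iii) therefore gives points where $R\le\frac12$ and $\phi$ is arbitrarily large. Let $\phi_0$ be the value of $\phi$ at such a point, and set
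$$\Psi=R+\eps^2\log^2(\phi/\phi_0)\quad\text{on }\{\phi>0\}.$$
On $\{\Psi\le1\}$ we have $\eps|\log(\phi/\phi_0)|\le\sqrt{n+1}$, so this set has the required properties when $\phi_0$ is large. Moreover, $\nabla f\cdot\nabla(\Psi-R)$ and $\Delta_f(\Psi-R)$ are $O(\eps)$ there. Now apply Lemma \ref{l22}(iii) to $\Psi$, and use Lemma \ref{l21}.
\end{proof}

\section{The Bach equation and the level surfaces of $f$}

From now on $B_{ij}=0$. We put
$$N=n-1,\qquad \gamma=\frac{2N}{N-1},\qquad \beta=\gamma+1,\qquad \kappa=3-\gamma=\frac{N-3}{N-1},$$
and $u=|\nabla f|^2$, $v=\sqrt u$, $A=|Rc|+|\rho|$. Where $u>0$, let $\nu=\nabla f/v$, let $\Sigma$ be the level surface of $f$, and write
$$Rc=\begin{pmatrix}\lambda&w\\ w&\mu+\sigma\end{pmatrix}\quad\text{on }\mathbb R\nu\oplus T\Sigma,\qquad \tr\sigma=0 .$$
Functions are identified with multiples of the identity, and $^\circ$ denotes the trace-free part on $T\Sigma$. Set
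$$\ell=\rho-\lambda,\qquad s=\rho-\mu,\qquad X=\frac{|\sigma|^2}{N-1},\qquad K_{jk}=R_{jikl}\nabla_if\nabla_lf .$$
Then $\Sigma$ has second fundamental form $(s-\sigma)/v$, and $K$ is tangential with trace $u\lambda$. By \cite[Proposition 3.1]{CC}, $D$ vanishes at a regular point exactly when $w=0$ and $\sigma=0$ there.

A dot, or $\partial_t$, denotes differentiation along $\nabla f$, followed by projection to $T\Sigma$ in the case of tangential tensors. We put $\delta=v\nabla^\Sigma$ and $Z=\delta w$. From $\nabla R=2Rc(\nabla f)$ we get
\begin{equation}\label{e0}
\dot u=2u\ell,\quad \dot R=2u\lambda,\quad \delta R=-\delta u=2uw,\quad Z=\tfrac12\nabla^2_\Sigma R+w\otimes w .
\end{equation}
For a tangential vector field $Y$ we have $\div Y=v\div_\Sigma(Y/v)$.

\begin{proposition}\label{p1}
Where $u>0$, we have
\begin{align}
\dot\lambda&=u\lambda-Ns(s-\ell)-3|w|^2+X,\label{e1}\\
\dot w&=(R-n\rho)w-\gamma\sigma w,\label{e2}\\
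\delta\lambda&=-(N-1)sw-\beta\sigma w,\label{e3}\\
\Delta_\Sigma R&=-2NX,\qquad \tr Z=|w|^2-NX,\label{e4}\\
Z^\circ&=-NK^\circ-(\gamma\ell+N\kappa s)\sigma-\gamma(\sigma^2)^\circ-(\gamma-1)(w\otimes w)^\circ,\label{e5}\\
\dot\sigma&=-(N-1)K^\circ-(\gamma-1)\big[(\ell+(N-2)s)\sigma+(\sigma^2)^\circ\big]+\kappa(w\otimes w)^\circ.\label{e6}
\end{align}
If $n\ge5$, then also
\begin{equation}\label{e7}
\langle K,\sigma\rangle=-\frac uN|w|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l21} and the definition of $W$ give
\begin{gather*}
\nabla_iC_{ijk}=K_{jk}+\rho R_{jk}-R_{jikl}R_{il}+\tfrac1{2N}(\nabla_j\nabla_kR-\Delta R\,g_{jk}),\\
(N-1)(R_{jikl}-W_{jikl})R_{il}=\tfrac{N+1}NRR_{jk}-2R_{ji}R_{ik}+\big(|Rc|^2-\tfrac1NR^2\big)g_{jk}.
\end{gather*}
By \eqref{bach}, the equation $B=0$ therefore reads
\begin{equation}\label{H}
\tfrac12\nabla^2R=-NK+\big((\gamma-1)R-N\rho\big)Rc-\gamma Rc^2+\Big(u\lambda+\rho R+\frac{|Rc|^2-R^2}{N-1}\Big)g .
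\end{equation}
Contracting the formula for $\nabla_iR_{jk}-\nabla_jR_{ik}$ with $\nabla_if$ gives
\begin{equation}\label{T}
\nabla_{\nabla f}Rc=K+\tfrac12\nabla^2R-\rho Rc+Rc^2 .
\end{equation}
Since $\nabla_{\nabla f}\nu=-w$, the tensors involved have the following blocks:
$$\begin{array}{c|ccc}
&\text{normal}&\text{mixed}&\text{tangential}\\ \hline
Rc^2&\lambda^2+|w|^2&(\lambda+\mu+\sigma)w&(\mu+\sigma)^2+w\otimes w\\
\nabla_{\nabla f}Rc&\dot\lambda+2|w|^2&\dot w+(\mu-\lambda+\sigma)w&\dot\mu+\dot\sigma-2w\otimes w\\
\frac12\nabla^2R&*&\delta\lambda-(\lambda+s-\sigma)w&Z-w\otimes w+\lambda(s-\sigma)
\end{array}$$
The mixed and tangential blocks of \eqref{H} are \eqref{e3}--\eqref{e5}. Substituting \eqref{H} in \eqref{T} and taking the three blocks gives \eqref{e1}, \eqref{e2} and \eqref{e6}. Finally,
$$C_{ijk}R_{jk}\nabla_if=\langle K,Rc\rangle-\tfrac1{2N}\big(R\dot R-\tfrac12|\nabla R|^2\big)=\langle K,\sigma\rangle+\tfrac uN|w|^2,$$
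and the left side vanishes for $n\ge5$ by \eqref{bach}.
\end{proof}

Equation \eqref{e4} is the pointwise form of the integral identity in \cite[Lemma 4.1]{CC}, and \eqref{e7} is the identity behind \cite[Theorem 5.2]{CC}. Our main tool is the compatibility condition between \eqref{e1} and \eqref{e3}.

\begin{proposition}\label{p2}
Define
$$\Phi=X-\frac{3N+1}{2N}|w|^2,\qquad \Lambda=u\Big[\frac{N-1}N\lambda+(N-5)s+2\ell\Big]+2s(s-\ell).$$
Then
\begin{equation}\label{key}
\delta\Phi=(\Lambda+Q)w,
\end{equation}
where $Q$ is a universal homogeneous quadratic polynomial in $u,\rho,\lambda,\mu,w,\sigma$ that vanishes when $w=\sigma=0$.
\end{proposition}

\begin{proof}
For any function $\varphi$ we have $\nabla_{\nabla f}\nabla\varphi=\nabla\dot\varphi-\nabla^2f(\nabla\varphi)$. Hence
\begin{equation}\label{comm}
\delta\dot\varphi=\partial_t(\delta\varphi)-(\ell-s+\sigma)\delta\varphi-2\dot\varphi\,w .
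\end{equation}
We take $\varphi=\lambda$, and write $\equiv$ for equality modulo terms of the form $Qw$. Put $e=u\lambda-Ns(s-\ell)$. We have $N\delta s=\delta\lambda-2uw$, so by \eqref{e1} and \eqref{e3} the left side of \eqref{comm} is
$$\equiv\delta X-6Zw+\big[-2u\lambda+2u(2s-\ell)-(N-1)s\big(u+\ell-(N+2)s\big)\big]w .$$
Next, $N\dot s=\dot\lambda-2u\lambda$ and $R-n\rho=-(\ell+Ns)$, while \eqref{e4}--\eqref{e6} give $\dot\sigma w\equiv\frac{N-1}NZw$. So the right side is
$$\equiv-\tfrac{3N-1}NZw+\big[-\tfrac{N-1}N(e-2u\lambda)+(N-1)s(\ell+Ns)+(N-1)s(\ell-s)-2e\big]w .$$
The second bracket minus the first is $\Lambda$. Since $\delta|w|^2=2Zw$, this proves \eqref{key}.
\end{proof}

\medskip
\noindent{\bf Standing assumption.} Until the conclusion at the end of Section 5, the soliton is complete, $\rho\le0$, and $D\not\equiv0$. We shall reach a contradiction. In the expanding case we scale so that $\rho=-1$. In the steady case $Rc\not\equiv0$, so $R>0$ by the strong maximum principle, and we scale so that $R+u=1$. In that case Lemma \ref{l22}(iii), applied to $R$, gives points where $|Rc|$ is arbitrarily small.

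\begin{lemma}\label{l31}
The set $\{u>0,\ w=0\}$ has measure zero. No level surface of $f$ in $\{u>0\}$ has a compact component.
\end{lemma}

\begin{proof}
If the first set had positive measure, analyticity would give $w\equiv0$. Then $\sigma\equiv0$ by \eqref{e4}, and so $D\equiv0$. On a compact component the superharmonic function $R$ is constant, so $w=0$ there. By \eqref{e2}, $w$ then vanishes on an open set.
\end{proof}

A \emph{descent line} is a forward trajectory of $Y=-\delta R=-2uw$. Along it $f$ is constant, $dR/d\tau=-4uv|w|^2$, and $u$ is nondecreasing. By \eqref{e4}, $\div Y=2NvX\ge0$. By \eqref{e3} and \eqref{key},
\begin{equation}\label{dd}
|d\lambda|\le C\frac Au\,|dR|,\qquad |d\Phi|\le CA\Big(1+\frac Au\Big)|dR|
\end{equation}
along descent lines.

\begin{lemma}\label{l32}
Let $E$ be a measurable set of points whose descent lines exist for all $\tau\ge0$, with $A$ bounded on each. Along each of them $u,\lambda,\mu$ and $\Phi$ converge. For almost every $x\in E$,

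(i) $\Phi\to0$;

(ii) there is no $c>0$ such that $\langle\delta\Phi,w\rangle\le-c|w|^2$ for all large $\tau$.
\end{lemma}

\begin{proof}
As $R\ge n\rho$, the function $R$ converges and $I(\tau)=\int_\tau^\infty|w|^2$ is finite. The other limits exist by \eqref{dd}. For almost every $x$, Lemma \ref{l23} gives a sequence of times along which $w\to0$ and $\sigma\to0$. This proves (i).

Suppose that (i) holds and (ii) fails at $x$, with $w(x)\ne0$. For large $\tau$ we have $d\Phi/d\tau\ge c|w|^2$, so $C|w|^2\ge-\Phi\ge cI$. Hence $\int^\infty|w|\le C\int^\infty(-I')I^{-1/2}<\infty$. The line thus converges to a point of $\{u>0,\ w=0\}$.

If this happened on a set of positive measure, the convergence would be uniform on a compact subset of positive measure. The flow would carry that subset into arbitrarily small neighborhoods of a compact null set. This is impossible, because $\div Y\ge0$.
\end{proof}

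\section{The proof of Theorem \ref{t3} for $n\ge5$}

In this section $N\ge4$, and $C,c,\eps_i$ denote positive constants depending only on $n$. Substituting \eqref{e7} in \eqref{e5} and \eqref{e6} gives
\begin{align}
\langle Z,\sigma\rangle&=u|w|^2-(\gamma\ell+N\kappa s)|\sigma|^2-\gamma\tr\sigma^3-(\gamma-1)\sigma(w,w),\label{zs}\\
\tfrac12\partial_t|\sigma|^2&=\tfrac{N-1}Nu|w|^2-(\gamma-1)\big[(\ell+(N-2)s)|\sigma|^2+\tr\sigma^3\big]+\kappa\sigma(w,w).\label{ss}
\end{align}

\begin{lemma}\label{l41}
There is $\eps_1$ such that, if $0<A\le\eps_1u$ at $x$, then $A\le CA(x)$ on the flow line of $\nabla f$ through $x$ for $-c/A(x)\le t\le0$. Moreover, at $x$,
$$u|w|^2\le CA|\sigma|^2,\qquad |w|\le|\sigma|,\qquad X/2\le\Phi\le X .$$
\end{lemma}

\begin{proof}
The quantity $\mathcal E=\rho^2+(R-2\lambda)^2+\lambda^2+|w|^2+|\sigma|^2$ is comparable to $A^2$. By \eqref{e0}--\eqref{e2} and \eqref{ss}, the terms of $\dot{\mathcal E}$ containing $u$ are nonnegative, so $\dot{\mathcal E}\ge-C\mathcal E^{3/2}$. This gives the first claim, and shows that $u\ge u(x)/2$ on the same interval if $c$ is small.

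Suppose $w(x)\ne0$. By \eqref{e2}, $w$ never vanishes on the flow line. On our interval, $\varpi=|\sigma|^2/|w|^2$ satisfies
$$\dot\varpi\ge u-CA(1+\varpi)\ge\tfrac14u(x)-CA(x)\varpi .$$
Since $\varpi\ge0$ at the left endpoint, $\varpi(x)\ge cu(x)/A(x)$. The last two estimates follow if $\eps_1$ is small.
\end{proof}

\begin{lemma}\label{l42}
There is $\eps_2$ such that the descent line of any point $x$ with $0<A\le\eps_2u$ exists for all time. Along it, $A\le CA(x)\le\eps_1u$ and $|\lambda-\lambda(x)|\le CA(x)^2/u(x)$. For almost every such $x$ we have $w\to0$, $\sigma\to0$ and $\lim\Lambda\ge0$.
\end{lemma}

\begin{proof}
The total decrease of $R$ is at most $R(x)-n\rho\le CA(x)$. Let $A^*$ be the maximum of $A$ on an initial segment where $A\le\eps_1u$. On that segment Lemma \ref{l41} gives $A\le C(|\rho|+|R|+|\lambda|+\sqrt\Phi)$. So \eqref{dd} yields
$$A^*\le CA(x)+C\eps_2A^*+C\sqrt{A^*A(x)},$$
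and $A^*\le CA(x)$. For small $\eps_2$ the segment can therefore be continued indefinitely. The remaining claims follow from \eqref{dd}, \eqref{key}, Lemma \ref{l32} and Lemma \ref{l41}.
\end{proof}

\noindent{\bf The expanding case.} Apply Lemma \ref{l24} with $\eps$ small and $u_0=1/\eps$. We obtain a nonempty open set on which $A\le C$, $u\ge u_0/2$, $|\lambda|\le C\eps$ and $R\le C\eps$. By Lemma \ref{l42}, the limits along its descent lines satisfy $|\lambda|\le C\eps$ and $-n\le R\le C\eps$. Thus $\ell=-1+O(\eps)$ and $-1-C\eps\le s\le\frac1N+C\eps$. Since $N\ge4$,
$$\lim\Lambda/u=-2+(N-5)s+O(\eps)\le-1+C\eps<0 .$$
This contradicts Lemma \ref{l42}.

\medskip
\noindent{\bf The steady case.} Now $s=-\mu$, $\ell=-\lambda$, and
\begin{equation}\label{Ls}
\Lambda=\frac uN\big((5-N)R-6\lambda\big)+2\mu(\mu-\lambda).
\end{equation}

\begin{lemma}\label{l43}
There is $\eps_3$ such that $w=0$ at every point where $|Rc|\le\eps_3$, $|\lambda|\le R-2\lambda$ and $|\sigma|\le\eps_3(R-2\lambda)$.
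\end{lemma}

\begin{proof}
Suppose $w\ne0$ at such a point, and put $b=(R-2\lambda)/N>0$. Fix a small $\eta>0$, and consider the region
$$|\lambda|\le\eta b,\qquad |\sigma|\le\eta b,\qquad b\le\eta^2 .$$
On a backward time interval $[-T,0]$ of fixed length, Lemma \ref{l41} gives $\dot b=O(b^2)$, $\dot\lambda=u\lambda+O(b^2)$ and $\partial_t\log|\sigma|\ge-Cb$, provided $\eps_3$ is small. Choosing $T$ large and then $\eps_3$ small, we find that the flow line is in the region at time $-T$.

As long as the line stays in the region, Lemma \ref{l41} continues to apply, and \eqref{e1}, \eqref{e2} and \eqref{ss} give
\begin{gather*}
\partial_t\log b=(2+O(\eta))b,\qquad \partial_t\log|w|=(N+O(\eta))b,\\
\partial_t\log|\sigma|\ge\big(N-\tfrac2{N-1}-C\eta\big)b .
\end{gather*}
Also $\partial_t\log|\lambda|\ge u-C\eta$ when $|\lambda|=\eta b$. Hence the line stays in the region for all $t\le-T$, and $\int_{-\infty}^{-T}b\,dt=\infty$. Moreover,
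$$\partial_t\log\frac{b|\sigma|^2}{|w|^2}\ge\Big(2-\frac4{N-1}-C\eta\Big)b\ge\frac b2 .$$
So $b|\sigma|^2/|w|^2\to0$ as $t\to-\infty$, contradicting Lemma \ref{l41}.
\end{proof}

\begin{lemma}\label{l44}
There is $\eps_4$ such that, on the nonempty set $\{|Rc|<\eps_4\}$,
$$|Rc|\le CR,\qquad |\lambda|\le CR^2,\qquad |w|^2\le CR^3,\qquad |\sigma|\ge cR .$$
\end{lemma}

\begin{proof}
By continuity it suffices to treat a point $x$ with $w(x)\neq0$ at which all conclusions of Lemma \ref{l42} hold. Let $R_\infty\ge0$ and $\lambda_\infty$ be the limits along its descent line.

If $\lambda_\infty>R_\infty/4$, then \eqref{Ls} gives $\lim\Lambda\le-c\lambda_\infty+C\lambda_\infty^2<0$, which is excluded. Suppose $\lambda_\infty\le R_\infty/4$ and the two limits are not both zero. Then $|\lambda_\infty|<R_\infty-2\lambda_\infty$. Since $\sigma\to0$, Lemma \ref{l43} gives $w=0$ at late points of the line. This is impossible on a nonconstant trajectory. Hence $R_\infty=\lambda_\infty=0$.

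Let $A^*$ be the supremum of $A$ on the line. Integrating \eqref{dd} from infinity gives $|\lambda|+\Phi\le CA^*R(x)$ on the line. As in Lemma \ref{l42}, it follows that $A^*\le CR(x)$. This proves the first two estimates. The third follows from Lemma \ref{l41}, and the fourth from Lemma \ref{l43}.
\end{proof}

By Lemma \ref{l44}, $q=\lambda/R^2$ is bounded on $\{|Rc|<\eps_4\}$. We show that it violates a maximum principle. Terms $O(\cdot)$ below refer to this set.

The contracted Codazzi equation is $\div_\Sigma\frac{s-\sigma}v-N\nabla^\Sigma\frac sv=w$, and $N\delta\mu=2uw-\delta\lambda$. Therefore
$$\nabla^\Sigma\mu=\tfrac2Nw+O(R|w|),\qquad \div_\Sigma\sigma=\tfrac{N-2}Nw+O(R|w|).$$
Put $\xi=\sqrt{X/N}/\mu$ and $\theta=\tr\sigma^3/(\mu|\sigma|^2)$, so that $|\theta|\le\sqrt{N(N-1)}\,\xi$. Take the divergence of \eqref{e3}, using \eqref{e4} and \eqref{zs}. Differentiate \eqref{e1}, using \eqref{ss}. We obtain
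\begin{align}
\Delta_\Sigma\lambda&=-4|w|^2-N\big[N-1+\beta(N-3)-2\beta\theta\big]\mu X+O(R^4),\label{Dl}\\
\ddot\lambda&=u\dot\lambda-2N\mu\dot\mu+\tfrac2N|w|^2+2(\gamma-1)(N-2-\theta)\mu X+O(R|\dot\lambda|+R^4).\label{ddl}
\end{align}

Fix a small $\eps>0$. Choose $x_0$ with $|Rc|(x_0)$ very small in terms of $\eps$, and set
$$F=\eps^2\log^2\frac R{R(x_0)}-q,\qquad Y=-\frac1{3N}\nabla^\Sigma F-\dot F\,\nabla f .$$
On $E=\{F\le F(x_0)+1\}$ we have $|\log(R/R(x_0))|\le C/\eps$. So $R\le\eps$ on $E$, $R$ is bounded away from zero there, and $E$ is closed in $M$.

The field $Y$ is bounded on $E$ and satisfies $Y\cdot\nabla F\le-c|Y|^2$. Its divergence equals $-\frac1{3N}\Delta_\Sigma F-\ddot F+O(|Y|)$, which is bounded on $E$ by \eqref{Dl} and \eqref{ddl}. Lemma \ref{l23} therefore applies. The logarithmic term of $F$ contributes only errors of the sizes below, so there is a point of $E$ where
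\begin{equation}\label{max}
|\dot q|\le C\eps R,\qquad |\nabla^\Sigma q|\le C\eps R^{1/2},\qquad \tfrac1{3N}\Delta_\Sigma q+\ddot q\le C\eps R .
\end{equation}

At this point $\dot\lambda=4\lambda^2/R+O(\eps R^3)=O(R^3)$. Hence $\ddot R=O(R^3)$ and $\dot\mu=\frac2N\lambda+O(R^3)$, and \eqref{e1} gives $\lambda=N\mu^2(1-\xi^2)+O(R^3)$. Insert $\lambda=R^2q$ in \eqref{Dl} and \eqref{ddl}, and use \eqref{e4}. Modulo $O(\eps R^3)$,
\begin{align*}
R^2\Delta_\Sigma q&=-\tfrac4N(N+2-2\xi^2)|w|^2-N\big[N-5+\beta(N-3)+4\xi^2-2\beta\theta\big]\mu X,\\
R^2\ddot q&=\tfrac2N|w|^2+2\big[(\gamma-1)(N-2-\theta)-2+2\xi^2\big]\mu X .
\end{align*}
Consequently, with the same error,
$$R^2\Big(\frac{\Delta_\Sigma q}{3N}+\ddot q\Big)=\frac{2N-8+8\xi^2}{3N^2}|w|^2+\frac23\Big[N-\frac4{N-1}+4\xi^2-\frac{4\theta}{N-1}\Big]\mu X .$$
The bracket is at least $N-\frac{N+4}{N-1}\ge\frac43$, and $\mu X\ge cR^3$ by Lemma \ref{l44}. For small $\eps$ this contradicts \eqref{max}. The standing assumption is thus impossible for $n\ge5$.

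\section{The proof of Theorem \ref{t3} for $n=4$}

Now $N=3$. The Gauss equation gives $uRc^\Sigma=u(\mu+\sigma)-K+2s^2-s\sigma-\sigma^2$. Eliminating $K$ by \eqref{e4} and \eqref{e5}, we get
\begin{equation}\label{G}
uRc^\Sigma=\Gamma+\tfrac13Z+(u+\ell-s)\sigma-\tfrac16|\sigma|^2+\tfrac23w\otimes w-\tfrac13|w|^2,
\end{equation}
where
\begin{equation}\label{GL}
\Gamma=u\big(\mu-\tfrac13\lambda\big)+2s^2,\qquad \Lambda=u\big(2\mu-\tfrac43\lambda\big)+2s(s-\ell).
\end{equation}
We first bound the curvature. Put
$$\mathcal N=(u^2+\rho^2+|Rc|^2)^2+|Z|^2 .$$
The constants in the next two lemmas are universal, and we rescale freely in their proofs.

\begin{lemma}\label{l51}
If $u(x)=1$ and $r=\mathcal N(x)^{-1/4}$, then on $B(x,cr)$ we have $\frac12\le u\le2$, $|Rc|\le C/r$ and $|Rm|\le C/r^2$.
\end{lemma}

\begin{proof}
Let $T=v\nabla Rc$ and $a=u+A$. We consider universal polynomials in $u$, $\rho$, $Rc$ (of weight one) and $T$ (of weight two), in frames adapted to $\nu$. If a polynomial does not contain $T$, then $\delta$ and $\partial_t$ turn it into a polynomial of the next weight. In the case of $\partial_t$, Proposition \ref{p1} shows that $T$ enters only through $Z$.

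In dimension four, $Rm$ is determined linearly by $Rc$ and $Rm(\cdot,\cdot,\cdot,\nu)$, a fact exploited by Munteanu and Wang \cite{MW}. By Lemma \ref{l21}, $uRm$ is therefore a polynomial of weight two. Commuting $\delta$ with $\partial_t$ in \eqref{e2} shows that $\dot Z$ is a polynomial of weight three. The same is true of $v\div_\Sigma Z$, by \eqref{e0}, \eqref{e4}, \eqref{G} and the Ricci identity.

\smallskip
\noindent{\bf Claim 1:} $|T|\le C(|Z|+a^2)$.

For any function $\varphi$,
$$u\Delta\varphi=\tr\delta\delta\varphi+\ddot\varphi+O(a)(|\delta\varphi|+|\dot\varphi|).$$
Take $\varphi=|Rc|^2=\lambda^2+3\mu^2+2\Phi+\frac{16}3|w|^2$. By \eqref{e3} and \eqref{key}, $\delta(\lambda^2+3\mu^2+2\Phi)$ does not contain $T$, while $\delta|w|^2=2Zw$. The preceding remarks thus give
$$u\Delta|Rc|^2=O(|Z|^2+a^2|T|+a^4).$$
On the other hand, Lemma \ref{l21} gives $u\Delta|Rc|^2=2|T|^2+O(a^2|T|+a^4)$. Claim 1 follows.

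\smallskip
\noindent{\bf Claim 2:} For a large constant $C_0$, the function $\mathcal N'=\ddot\Phi+C_0(u^2+\rho^2+|Rc|^2)^2$ is comparable to $\mathcal N$, and $|\delta\mathcal N'|+|\dot{\mathcal N}|\le C\mathcal N^{5/4}$.

By \eqref{e5} and \eqref{e6}, $\dot\sigma-\frac23Z^\circ$ does not contain $T$. Hence $\ddot\Phi=\frac49|Z^\circ|^2+O(a^2|T|+a^4)$, and comparability follows from Claim 1 and \eqref{e4}. By \eqref{comm} and \eqref{key}, $\delta\dot\Phi$ is a polynomial in which $T$ enters only through $Z$. Applying \eqref{comm} again, we see that $\delta\ddot\Phi$ is a polynomial of weight five. So is $\dot{\mathcal N}$. Claim 1 now gives the bound.

\smallskip
We also have $|\nabla v|\le C\mathcal N^{1/4}$. So $u$ is close to $1$ and $\mathcal N\le Cr^{-4}$ on the intrinsic ball $B_\Sigma(x,c'r)$, and on its images under the flow of $\nabla f$ for $|t|\le c'r$. Since $|\nabla^2f|\le C/r$ there, the differential of the flow map on $B_\Sigma(x,c'r)\times(-c'r,c'r)$ is bounded and has bounded inverse. Short curves from $x$ can therefore be lifted, and the image contains $B(x,cr)$. On it, $u|Rm|\le C\mathcal N^{1/2}$.
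\end{proof}

\begin{lemma}\label{l52}
There is $\eps_0>0$ such that $\mathcal N\le Cu^4$ on $\mathcal U=\{u>0,\ R-5\rho\le\eps_0u\}$.
\end{lemma}

\begin{proof}
Otherwise there are solitons and points $x_j$ with $u(x_j)=1$, $R(x_j)-5\rho_j\to0$ and $r_j=\mathcal N(x_j)^{-1/4}\to0$. Since $R\ge4\rho_j$, we have $\rho_j\to0$ and $R(x_j)\to0$. Put $\hat g=r_j^{-2}g$ and $\hat f=(f-f(x_j))/r_j$. Then $|\hat\nabla\hat f|^2=u$, and
$$\widehat{Rc}+r_j\hat\nabla^2\hat f=r_j^2\rho_j\hat g,\qquad \hat\Delta\hat f=r_j\big(u-2\rho_jr_j\hat f+4\rho_j-R(x_j)-1\big).$$
By Lemma \ref{l51}, the curvature of $\hat g$ and the Hessian of $\hat f$ are bounded on a ball of fixed radius. Lift this ball by the exponential map and use harmonic coordinates. Elliptic regularity then gives a smoothly convergent subsequence.

In the limit the metric is Ricci flat and $\hat f$ is harmonic. Also
$$u\le1+R(x_j)-4\rho_j+2|\rho_j|\,|f-f(x_j)|\to1,$$
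so the limit of $|\hat\nabla\hat f|^2$ attains its maximum at the center. Bochner's formula and the strong maximum principle give $\hat\nabla^2\hat f\equiv0$. Hence $r_j|Rc|+r_j^2|\nabla Rc|\to0$ at $x_j$, contradicting $r_j^4\mathcal N(x_j)=1$.
\end{proof}

By these lemmas and the same regularity argument, every sequence in $\mathcal U$ along which $u$ and $1/u$ are bounded has a subsequence with a \emph{local limit}. By this we mean a smooth limit of the lifted solitons on a ball of fixed radius. A local limit is again a Bach-flat soliton.

\begin{lemma}\label{l53}
Let $\Psi=G(R,f)-\alpha\lambda$ be defined on an open set, where $G$ is smooth and $\alpha$ is constant, and let $m=\inf\Psi>-\infty$. Suppose that for some $m_1>m$ the set $E=\{\Psi\le m_1\}$ is closed in $M$ and contained in $\mathcal U$. Suppose also that $u$, $1/u$ and each derivative of $G$ are bounded on $E$, and that
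$$\mathcal A:=2u\,\partial_RG+\alpha(2s+4\sigma)\ge c>0\quad\text{on }E .$$
Then $\limsup\Gamma\le0\le\liminf\Lambda$ along every minimizing sequence $x_j$.
\end{lemma}

\begin{proof}
By \eqref{e0} and \eqref{e3}, $\delta\Psi=\mathcal Aw$. So \eqref{e4} gives
$$\div_\Sigma(2u\mathcal A^{-1}\nabla^\Sigma\Psi)=\Delta_\Sigma R\le0 .$$
In a local limit of a minimizing sequence, $\Psi$ attains its minimum at the center. By the strong maximum principle, $\Psi$ is constant on the level surface through the center, and so $w$, $\sigma$ and $Z$ vanish there.

It follows that $|w|+|\sigma|+|Z|\to0$ uniformly as $\Psi\to m$. It also follows that $\Psi\to m$ on intrinsic balls of a fixed radius around $x_j$ and hence, by iteration, on $B_\Sigma(x_j,L)$ for every $L$. Since $\delta u$, $\delta\lambda$ and $\delta\mu$ are $O(|w|)$, the oscillation of $\Gamma$ on these balls tends to zero.

Suppose $\Gamma(x_j)\ge c>0$ along a subsequence. By \eqref{G}, for each $L$ and all large $j$ we have $Rc^\Sigma\ge c'>0$ on $B_\Sigma(x_j,L)$, with $c'$ independent of $L$. This ball has compact closure. For large $L$, Myers' argument shows that the component of $\Sigma$ through $x_j$ is compact. This contradicts Lemma \ref{l31}.

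Suppose $\Lambda(x_j)\le-c<0$ along a subsequence. Fix a small $\eta$, and take $j$ with $\Psi(x_j)<m+\eta$. Descent lines starting near $x_j$ remain in $\{\Psi<m+\eta\}$, and $R$ decreases along them by at most $C\eta$. By \eqref{dd}, $\Lambda\le-c/2$ on them. As $w$ and $\sigma$ are small, \eqref{key} gives $\langle\delta\Phi,w\rangle\le-\frac c4|w|^2$ for all time. This contradicts Lemma \ref{l32}(ii).
\end{proof}

\noindent{\bf The expanding case.} Take $\Psi$ and its minimizing sequence from Lemma \ref{l24}, with $\eps$ small and $u_0$ large. Lemma \ref{l53} applies with $\alpha=0$. After passing to a subsequence, the limiting values satisfy $\Gamma\le0\le\Lambda$, $u|\lambda|\le C\eps$ and $A\le C$.

If $\mu\le-\frac12$, then \eqref{GL} gives $\Lambda\le-u_0+C<0$. If $\mu>-\frac12$, then $s<-\frac12$ and $\ell=-1+O(\eps)$, so
$$\Lambda-2\Gamma=-\tfrac23u\lambda-2s(s+\ell)\le C\eps-1<0 .$$
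Either alternative is a contradiction.

\medskip
\noindent{\bf The steady case.} If $R(x_j)\to0$, then in a local limit $R\ge0$ vanishes at the center. Since $\Delta_fR=-2|Rc|^2$, the limit is Ricci flat. Iterating, we obtain
\begin{equation}\label{star}
R(x_j)\to0\quad\Longrightarrow\quad\sup_{B(x_j,L)}|Rc|\to0\ \text{ for every }L .
\end{equation}
Fix $\eps>0$ so small that $\{R\le2\eps\}\subset\mathcal U$ and that $|Rc|$ is as small on this set as we need below.

\smallskip
\noindent{\bf Claim 1:} $\lambda\le R/4$ on $\{R\le\eps\}$.

Choose $G$ with $G(R)=R/4$ for $R\le\eps$, $G'\ge\frac14$ and $G(2\eps)>1$. Let $\Psi=G(R)-\lambda$ on $\{R<2\eps\}$. If $m=\inf\Psi<0$, then Lemma \ref{l53} applies with $m_1=m/2$. The limiting values along a minimizing subsequence satisfy $\lambda>R/4\ge0$. If $\lambda<R/2$, then $\Gamma\ge u(R-2\lambda)/3>0$. If $\lambda\ge R/2$, then \eqref{Ls} gives $\Lambda\le-\frac23u\lambda+C\lambda^2<0$. Both alternatives contradict Lemma \ref{l53}. Hence $\Psi\ge0$, which proves Claim 1.

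\smallskip
The last step uses geodesics of a conformal metric, following Fischer-Colbrie \cite{FC} and Shen--Ye \cite{SY}; see also \cite{CMR}.

\smallskip
\noindent{\bf Claim 2:} Let $\zeta$ be a curve in $\Sigma\cap\{R\le\eps\}$, parametrized by $g$-arclength $t\ge0$, which minimizes length for the metric $Rg$ among nearby curves in $\Sigma$ with the same ends. If its $g$-length is at least $2$, then that length is bounded in terms of any positive lower bound for $R(\zeta(1))$.

Put $h=\log R$. The geodesic equation is $\nabla_{\zeta'}\zeta'=\frac12(\nabla^\Sigma h)^\perp$. The Ricci tensor of $Rg$, evaluated on $\zeta'$, is therefore $Rc^\Sigma(\zeta',\zeta')-\frac12h''-\frac12\Delta_\Sigma h$. Apply the second variation formula for $Rg$ with the test function $R^{1/4}\psi$, where $\psi$ vanishes at the ends. After an integration by parts,
$$2\int\psi'^2\ge\int\psi^2\Big(Rc^\Sigma(\zeta',\zeta')-\tfrac12\Delta_\Sigma h-\tfrac18h'^2\Big).$$
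By \eqref{e4}, $-\Delta_\Sigma h=3|\sigma|^2/R+|\nabla^\Sigma h|^2$. Next use \eqref{e0}, \eqref{G} and Claim 1, together with $\sigma\ge-\sqrt{2/3}\,|\sigma|$ and $\nabla^2_\Sigma R(\zeta',\zeta')=R''-\frac R2|(\nabla^\Sigma h)^\perp|^2$. This gives
$$Rc^\Sigma(\zeta',\zeta')\ge\frac{R''}{6u}+\frac R6-\frac56|\sigma|-C\eps|\nabla^\Sigma h|^2 .$$
We have $\frac R6-\frac56|\sigma|+\frac{3|\sigma|^2}{2R}\ge\frac R{20}$. Another integration by parts gives
$$\Big|\int\psi^2R''/u\Big|\le C\eps\int(\psi'^2+\psi^2h'^2).$$
For small $\eps$ we conclude that
$$\int\psi^2\Big(\frac R{50}+\frac{h'^2}6\Big)\le\int\psi'^2 .$$

Let $L\ge1$ be at most half the length of $\zeta$. Take $\psi=\sqrt t$ on $[1,L]$, extended linearly to zero at $0$ and at $2L$. Then
\begin{equation}\label{log}
\int_1^Lt\Big(\frac R{50}+\frac{h'^2}6\Big)dt\le2+\frac14\log L .
\end{equation}
By the Cauchy--Schwarz inequality,
$$|h(L)-h(1)|^2\le\big(12+\tfrac32\log L\big)\log L .$$
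Hence $R(\zeta(L))\ge cR(\zeta(1))L^{-3/2}$ for all such $L$. Inserting this in \eqref{log} gives $cR(\zeta(1))(\sqrt L-1)\le2+\frac14\log L$, which proves Claim 2.

\smallskip
Now choose $x_j$ with $R(x_j)\to0$. Consider the component of $x_j$ in
$$\{f=f(x_j)\}\cap\{R<\eps\}\cap B(x_j,L).$$
It has compact closure, and its boundary in the level surface is nonempty by Lemma \ref{l31}. Join $x_j$ to this boundary by a shortest curve for $Rg$.

For fixed $j$, the function $R$ has a positive lower bound on $B(x_j,1)$. So by Claim 2, when $L$ is large the curve cannot reach $\partial B(x_j,L)$, and it ends on $\{R=\eps\}$. Reversing it, we get curves $\zeta_j$ from $\{R=\eps\}$ to $x_j$. By \eqref{star}, their lengths tend to infinity, while $R(\zeta_j(1))$ stays bounded away from zero. This contradicts Claim 2. The standing assumption is thus impossible for $n=4$ as well.

\medskip
\noindent{\bf Conclusion of the proof of Theorem \ref{t3}.} For $\rho\le0$ we have shown that $B=0$ implies $D=0$. For $\rho>0$ this is \cite[Lemma 4.1]{CC}. Conversely, suppose $D=0$. The Cotton tensor then vanishes, by \cite[Theorem 5.1]{CC} or because the metric is Einstein. So $B=0$ by \cite[(4.1)]{CC}, which expresses $B$ linearly in $\nabla D$ and $C_{ijk}$. \qed

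\medskip
\noindent{\bf Conclusion of the proofs of Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1}.} By Theorem \ref{t3}, $D=0$. According to \cite[Theorem 5.1]{CC}, a complete non-Einstein gradient soliton with $D=0$ is locally conformally flat if $n=4$, and has harmonic Weyl tensor if $n\ge5$. Near regular points of $f$ it is a warped product with Einstein fiber, by \cite[Remark 3.2]{CC} and \cite[Section 3]{C5}. Finally, a complete steady soliton with $D=0$ is Ricci flat or, up to scaling, the Bryant soliton. This is \cite[Theorem 1.4]{CC} for $n=4$, and the main theorem of \cite{CY} for $n\ge5$. \qed

\end{document}
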